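# Conflict colouring without the nibble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliaj and Molloy proved that a multigraph of maximum degree $\Delta$ with no cycles of length 3 or 4 can be conflict coloured from lists of size $(2\sqrt2+\varepsilon)\sqrt{\Delta/\ln\Delta}$, provided its conflict degree is at most a small power of $\Delta$. We give a short, self-contained proof. The vertices are coloured one at a time, and a sequential form of the local lemma supplies each choice. The proof allows triangles and a larger conflict degree. With one further step, it lowers the constant from $2\sqrt2$ to $\sqrt2$ and answers a question of Aliaj and Molloy.

## 1. Introduction

Multigraphs are finite and loopless. In a *conflict colouring* problem, each vertex $v$ has a list $L(v)$ of colours, and each edge $uv$ forbids one pair consisting of a colour for $u$ and a colour for $v$. A *proper conflict colouring* chooses a colour from every list so that no edge receives its forbidden pair.

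The *conflict degree* is the maximum, over ordered pairs of vertices $(u,v)$ and colours $c$, of the number of edges between $u$ and $v$ whose forbidden pair gives $c$ to $u$.

**Theorem 1** (Aliaj and Molloy [1, Theorem 1.5]). *For every $\varepsilon>0$ there is $\Delta_0$ such that the following holds. Let $G$ be a multigraph of maximum degree $\Delta>\Delta_0$ with no cycles of length 3 or 4. Suppose that all lists have size at least $(2\sqrt2+\varepsilon)\sqrt{\Delta/\ln\Delta}$ and that the conflict degree is at most $\Delta^{\frac14\varepsilon^2/(\varepsilon+5)^2}$. Then $G$ has a proper conflict colouring.*

*Adaptable colouring* is the case in which every forbidden pair has the form $(c,c)$. After repeated constraints are deleted, the conflict degree is then at most 1. So Theorem 1 bounds the adaptable choosability of these multigraphs by $(2\sqrt2+o(1))\sqrt{\Delta/\ln\Delta}$.

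### Previous proofs

The only earlier proof of Theorem 1 that I know is the original one, which follows Kim's semi-random, or "nibble", argument [10]. It iterates a random partial colouring with uncolouring and equalizing coin flips. Each round is controlled by Talagrand's inequality, the Chernoff bound and the local lemma. The proof then analyses two coupled recurrences and completes the colouring with a separate lemma.

The case of conflict degree 1, with triangles allowed, also follows from a theorem of Anderson, Bernshteyn and Dhawan [3], after discarding colours with many conflicts. Their proof is a nibble of the same kind.

There are short proofs of colouring bounds for triangle-free graphs, by Molloy [12], Bernshteyn [4], and Hurley and Pirot [9]. These bound the list size in terms of the number of neighbours of a vertex. Here that number can exceed the square of the list size, so they do not give Theorem 1.

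### What is new

The main contribution is the proof of Theorem 1 in Sections 2–4. It makes a single pass through the vertices. It has no uncolouring, equalizing coin flips, parameter recurrences or finishing stage, and it quotes no outside result.

The idea is as follows. Every colour carries a weight, and each list starts with total weight 1. Each vertex in turn picks a colour with probability proportional to its weight. Colours in later lists that conflict with the choice drop to weight zero, and the others are scaled up so that expected weights are preserved. We need only ensure that the weight of each list, and the weight of the earlier colours conflicting with each given colour, do not drift far in the wrong direction. One elementary inequality (Lemma 5) controls both quantities. A sequential local lemma (Lemma 4) lets us control them everywhere at once.

The method also gives a stronger theorem. The extra step it needs is in Section 5, which is not used for Theorem 1.

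**Theorem 2.** *Fix $0\le a<1/2$ and $C>\sqrt{2/(1-2a)}$, and let $\Delta$ be sufficiently large. Let $G$ be a multigraph of maximum degree at most $\Delta$ with no cycle of length 4. If all lists have size at least $C\sqrt{\Delta/\ln\Delta}$ and the conflict degree is at most $\Delta^a$, then $G$ has a proper conflict colouring.*

Taking $a=0$ improves the bound on adaptable choosability to $(\sqrt2+o(1))\sqrt{\Delta/\ln\Delta}$. Taking $C=2\sqrt2$ allows every $a<3/8$, which answers Question 1 of [1] affirmatively.

### Sources of the ideas

Reweighting colours so as to preserve expectations goes back to Johansson; see [13, Chapter 13]. One-pass versions have been used for online edge colouring by Blikstad, Svensson, Vintan and Wajc [5], and for fractional colouring by Martinsson [11], Dhawan [7], and Allen, Dhawan and Noel [2]. See also [6] for related colouring bounds that depend on the number of vertices.

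Lemma 4 applies the method of conditional expectations to Shearer's polynomial [16], with a continuity argument as in Scott and Sokal [15]. Its ingredients are standard, but I have not seen it stated or used in this form. Discarding the colours of large degree at the outset is taken from [1, 14].

## 2. Reduction to independent transversals

Let $H$ be a finite graph whose vertex set is partitioned into independent sets $L_1,\dots,L_n$. We call the vertices of $H$ *colours* and the parts *lists*. An *independent transversal* is an independent set containing one colour from each list. For $x\in L_i$, write $N^-(x)$ for the set of neighbours of $x$ in $L_1\cup\dots\cup L_{i-1}$.

Call $H$ *$(\Delta,D)$-sparse* if the following hold.

- **(S1)** Each list meets at most $\Delta$ edges.
- **(S2)** Each colour has at most $D$ neighbours in each list.
- **(S3)** Any two colours in different lists have at most $D$ common neighbours.

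Deleting colours preserves these properties.

**Theorem 3.** *Let $\Delta\ge e^{160}$ be an integer, let $D\ge1$, and let $0\le r\le\ln\Delta$. Let $H$ be $(\Delta,D)$-sparse, with all lists of size $\ell$, where*
$$\ell\ge De^r\ln^6\Delta .$$
*If $|N^-(x)|\le r\ell$ for every colour $x$, then $H$ has an independent transversal.*

**Proof of Theorem 1 from Theorem 3.** Put
$$C=2\sqrt2+\varepsilon,\qquad a=\frac{\varepsilon^2}{4(\varepsilon+5)^2},\qquad D=\Delta^a,\qquad k=\Big\lceil C\sqrt{\Delta/\ln\Delta}\,\Big\rceil .$$
Shrink every list to size $k$. Let $H$ have the lists $\{v\}\times L(v)$, in any order. Join $(u,c)$ to $(v,c')$ if some edge $uv$ forbids that pair. The independent transversals of $H$ are exactly the proper conflict colourings from these lists.

Conditions (S1) and (S2) follow from the bounds on the maximum degree and the conflict degree. Since $G$ has no 4-cycle, two distinct vertices of $G$ have at most one common neighbour. So the common neighbours of two colours from different lists all lie in one list, and (S3) follows from (S2).

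By (S1), fewer than $k/2$ colours in each list have degree greater than $2\Delta/k$. Keep $\ell=\lceil k/2\rceil$ of the other colours. Every remaining colour has degree at most $r\ell$, where
$$r=\frac{4\Delta}{k^2}\le\frac4{C^2}\ln\Delta\le\ln\Delta .$$
Since $\ell=\Delta^{1/2-o(1)}$, Theorem 3 applies for large $\Delta$ provided that $a+4/C^2<1/2$. This holds because
$$\frac12-\frac4{C^2}=\frac{C^2-8}{2C^2}>\frac{\varepsilon^2}{2(\varepsilon+3)^2}>a. \qquad\blacksquare$$

## 3. Two lemmas

All random objects below take finitely many values. Inequalities between vectors are coordinatewise.

**Lemma 4** (sequential local lemma). *Let $m\ge1$ be an integer, and let $\Gamma$ be a graph of maximum degree at most $m$ on a finite set $I$. There is a set of vectors in $[0,1)^I$, called* safe, *with the following properties.*

*(a) The vector with every coordinate equal to $1/(4m)$ is safe.*

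*(b) Let $p$ be safe and let $K$ be a clique of $\Gamma$. Let $p'$ be a random nonnegative vector that always agrees with $p$ outside $K$ and satisfies $\mathbb E p'\le p$. Then $p'$ is safe with positive probability.*

**Proof.** For $S\subseteq I$ define
$$Z_S(p)=\sum_{\substack{J\subseteq S\\ J\text{ independent in }\Gamma}}\ \prod_{j\in J}(-p_j).$$
Call a nonnegative vector $p$ safe if $Z_S(p)>0$ for every $S\subseteq I$. Taking $S=\{i\}$ shows that a safe vector has $p_i<1$.

Let $N[i]$ be the closed neighbourhood of $i$ in $\Gamma$. Splitting the sum according to whether $i\in J$ gives
$$Z_S=Z_{S-i}-p_i\,Z_{S\setminus N[i]}\qquad(i\in S). \tag{1}$$

(a) We have $Z_\emptyset=1$. We show by induction on $|S|$ that $Z_S\ge(1-\frac1{2m})Z_{S-i}>0$ for all $i\in S$. Remove the at most $m$ neighbours of $i$ from $S-i$ one at a time. The induction hypothesis gives
$$Z_{S-i}\ge\Big(1-\frac1{2m}\Big)^{m}Z_{S\setminus N[i]}\ge\frac12Z_{S\setminus N[i]}>0 .$$
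By (1), $Z_S\ge(1-2p_i)Z_{S-i}=(1-\frac1{2m})Z_{S-i}$, as required.

(b) An independent set contains at most one element of $K$. So every vector $q$ that agrees with $p$ outside $K$ satisfies
$$Z_I(q)=Z_{I\setminus K}(p)-\sum_{i\in K}q_i\,Z_{I\setminus N[i]}(p).$$
This is an affine function of $q$, and it is nonincreasing because $p$ is safe. Hence $\mathbb E Z_I(p')\ge Z_I(p)>0$. Fix an outcome $p'$ of positive probability with $Z_I(p')>0$. Then $Z_I$ is positive on the whole segment from $p$ to $p'$.

Suppose that $p'$ is not safe. The unsafe points of the segment form a closed set, so there is a first one, $q\ne p$. By continuity, $Z_S(q)\ge0$ for every $S$. Then (1) shows that $Z_S(q)$ cannot increase when an element is added to $S$. Thus $Z_S(q)\ge Z_I(q)>0$ for every $S$. So $q$ is safe, a contradiction. $\blacksquare$

The second lemma describes one reweighting step.

**Lemma 5.** *Let $\lambda,D>0$. Let $X$ be a random subset of a finite set $A$ such that $|X|\le D$ always and $h_x:=\mathbb P(x\in X)\le\frac12$ for every $x\in A$. Given weights $0\le w(x)\le1/(16\lambda D)$, put*
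$$w'(x)=\begin{cases}0&\text{if }x\in X,\\ w(x)/(1-h_x)&\text{otherwise.}\end{cases}$$
*Let $g$ be either of the two functions $g_\pm(z)=\pm\lambda z-8D\lambda^2z^2$. Then*
$$\mathbb E\exp\Big(\sum_{x\in A}g(w'(x))\Big)\le\exp\Big(\sum_{x\in A}g(w(x))\Big).$$

**Proof.** Put $u_x=w(x)/(1-h_x)$ and $Y=\sum_{x\in X}g(u_x)$, so that
$$\sum_{x\in A} g(w'(x))=\sum_{x\in A} g(u_x)-Y.$$
Since $u_x\le1/(8\lambda D)$, we have $|g(u_x)|\le2\lambda u_x\le1/D$. Hence $|Y|\le1$, and Cauchy–Schwarz gives $Y^2\le4D\lambda^2\sum_{x\in X}u_x^2$.

As $e^{-y}\le1-y+y^2$ for $|y|\le1$, we have $\ln\mathbb Ee^{-Y}\le-\mathbb EY+\mathbb EY^2$. Therefore
$$\ln\mathbb E\exp\Big(\sum_{x\in A} g(w'(x))\Big)\le\sum_{x\in A}\Big((1-h_x)g(u_x)+4D\lambda^2h_xu_x^2\Big).$$
Each summand is at most $g(w(x))$, because $w(x)=(1-h_x)u_x$ gives
$$g(w(x))-(1-h_x)g(u_x)=8D\lambda^2h_x(1-h_x)u_x^2\ge4D\lambda^2h_xu_x^2. \qquad\blacksquare$$

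## 4. Proof of Theorem 3

Set
$$\delta=\frac1{\ln^2\Delta},\qquad\lambda=5\ln^3\Delta,\qquad b=\frac{2e^r}{\ell},\qquad m=2\Delta^4 .$$
The hypotheses on $\ell$ and $\Delta$ give
$$16\lambda Db\le\frac{160}{\ln^3\Delta}\le\delta\qquad\text{and}\qquad\ln(4m)\le5\ln\Delta=\lambda\delta. \tag{2}$$
For a weight function $w$ and a set $A$ of colours, write $w(A)=\sum_{x\in A}w(x)$.

**The process.** Start with $w_0(x)=1/\ell$ for every colour $x$. At step $t=1,\dots,n$, pick $y_t\in L_t$ with probability proportional to $w_{t-1}(y_t)$. A colour $x$ in a later list is adjacent to $y_t$ with probability
$$h_t(x)=\frac{w_{t-1}(N(x)\cap L_t)}{w_{t-1}(L_t)} .$$
For each such $x$, set
$$w_t(x)=\begin{cases}0&\text{if $x$ is adjacent to }y_t,\\ w_{t-1}(x)/(1-h_t(x))&\text{otherwise.}\end{cases}$$
Leave the weights on $L_1,\dots,L_t$ unchanged.

A colour adjacent to an earlier choice has weight zero and is never picked. So it suffices to show that all $n$ steps can be carried out. We will fix their outcomes one at a time.

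**The quantities to be controlled.** We use one *test set* for each list and one for each colour:

- for each $i$, the set $A=L_i$, with $g_A=g_-$;
- for each colour $x$, the set $A=N^-(x)$, with $g_A=g_+$.

Here $g_\pm$ are the functions of Lemma 5. Test sets arising from different lists or colours are regarded as distinct. Define a vector $p(w)$, indexed by the test sets, by
$$p_A(w)=\frac1{4m}\exp\Big(\sum_{x\in A}\big(g_A(w(x))-g_A(1/\ell)\big)\Big).$$

Let $K_t$ be the family of test sets that contain a colour with a neighbour in $L_t$. Step $t$ can change only the coordinates of $p$ in $K_t$. Let $\Gamma$ be the graph on the test sets obtained by making each $K_t$ a clique.

By (S1), at most $\Delta$ colours have a neighbour in $L_t$, and each colour lies in at most $\Delta+1$ test sets. So $|K_t|\le2\Delta^2$. The degrees of the colours in a test set sum to at most $\Delta^2$, so each test set belongs to at most $\Delta^2$ of the families $K_t$. Thus $\Gamma$ has maximum degree at most $m$. From now on, "safe" refers to Lemma 4 for this graph.

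**Claim.** *If $0\le w\le2b$ and $p(w)$ is safe, then for every $i$ and every colour $x$,*
$$w(L_i)\ge1-2\delta\qquad\text{and}\qquad w(N^-(x))\le\frac{r+\delta}{1-\delta}. \tag{3}$$

*Proof.* By (2), for $0\le z\le2b$ we have
$$\pm\lambda z-\delta\lambda z\le g_\pm(z)\le\pm\lambda z.$$
Take logarithms in $p_A(w)<1$, divide by $\lambda$, and use $\ln(4m)\le\lambda\delta$. With the sign belonging to $A$, this gives
$$\pm w(A)-\delta\,w(A)\le\pm\frac{|A|}{\ell}+\delta .$$
For $A=L_i$ it says that $(1+\delta)w(A)\ge1-\delta$. For $A=N^-(x)$ it gives $(1-\delta)w(A)\le r+\delta$. Both bounds in (3) follow. $\square$

**The induction.** We choose the outcomes so that, for every $t$,
$$p(w_t)\text{ is safe}\qquad\text{and}\qquad w_t\le b. \tag{4}$$
This holds for $t=0$ by Lemma 4(a). Suppose that it holds at times $0,\dots,t-1$.

*Step $t$ is well defined.* For every $s\le t$ and every colour $x$ in a list after $L_s$, the Claim and (S2) give
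$$w_{s-1}(L_s)\ge1-2\delta\ge\tfrac12\qquad\text{and}\qquad h_s(x)\le2Db\le\delta. \tag{5}$$
So step $t$ can be performed, and every outcome satisfies $w_t\le2b$.

*Some outcome is safe.* For a test set $A$, let $X$ be the set of colours in $A$ that lie in lists after $L_t$ and are adjacent to $y_t$. If $A$ is a list, then $|X|\le D$ by (S2). If $A=N^-(x)$ and $X$ is nonempty, then $x$ also lies in a list after $L_t$, so $|X|\le D$ by (S3) applied to $x$ and $y_t$.

The update of the weights on $A$ is exactly the one in Lemma 5; colours in $L_1,\dots,L_t$ have probability zero of being in $X$. The remaining hypotheses of that lemma follow from (2), (4) and (5). Hence
$$\mathbb E\,p(w_t)\le p(w_{t-1}),$$
where the expectation is over $y_t$ alone. By Lemma 4(b) with the clique $K_t$, some outcome $y_t$ of positive probability makes $p(w_t)$ safe. Fix this outcome. The Claim now applies to $w_t$.

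*The weights remain at most $b$.* Let $x\in L_i$, and let $s$ range over $1,\dots,\min(t,i-1)$. The weights on $L_s$ have not changed since time $s-1$, so
$$\sum_s w_{s-1}(N(x)\cap L_s)\le w_t(N^-(x)).$$
Using $1/(1-h)\le\exp(h/(1-h))$, then (5), and then (3), we get
$$\ell\,w_t(x)\le\prod_s\frac1{1-h_s(x)}\le\exp\Big(\frac{w_t(N^-(x))}{(1-\delta)(1-2\delta)}\Big)\le\exp\Big(\frac{r+\delta}{1-4\delta}\Big)\le2e^r .$$
The last inequality holds because $\delta r\le1/\ln\Delta\le1/160$ and $\delta\le 160^{-2}$. Thus $w_t\le b$, which proves (4).

All $n$ steps can therefore be carried out, and $\{y_1,\dots,y_n\}$ is an independent transversal. This proves Theorem 3, and with it Theorem 1. $\blacksquare$

## 5. Halving the constant

Theorem 3 restricts only the number of *earlier* neighbours of a colour. To prove Theorem 2 we take advantage of this by choosing the order of the lists. We sample with probabilities inversely proportional to degrees and put large degrees first, as in fractional versions of the Caro–Wei bound (see [7]).

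In this section only, we use two standard tools.

- **Chernoff bound.** Let $Q$ be a sum of independent random variables with values in $[0,D]$. If $\mathbb EQ\le\rho$ and $0<\eta\le1$, then $\mathbb P(Q>(1+\eta)\rho)\le\exp(-\eta^2\rho/(3D))$.
- **Lovász Local Lemma** (see [13]). Suppose that each of finitely many events has probability at most $1/(4m)$ and is mutually independent of all but at most $m\ge1$ of the others. Then with positive probability none of them occurs.

**Proof of Theorem 2.** The hypothesis on $C$ says that $a+1/C^2<1/2$. Fix a positive integer $M$ such that
$$a+\frac{(1+1/M)^3}{C^2}<\frac12. \tag{6}$$
Let $D=\Delta^a$ and $k=\lceil C\sqrt{\Delta/\ln\Delta}\,\rceil$. As in Section 2, form the $(\Delta,D)$-sparse graph $H$ with lists of size $k$; that construction used only the absence of 4-cycles. Put
$$\ell=\Big\lfloor\frac{k}{M+1}\Big\rfloor,\qquad\rho=\frac{\Delta+k}{M^2\ell}.$$

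Sort each list by increasing degree, and cut its first $M\ell$ colours into $M$ consecutive *blocks* of size $\ell$. For a block $B$, let $d(B)$ be one more than the largest degree in $B$.

The $\ell$ colours immediately after $B$ in its list all have degree at least $d(B)-1$. Summing over the blocks of one list and using (S1) gives $\sum_Bd(B)\le(\Delta+k)/\ell$. By Cauchy–Schwarz, $\sum_B1/d(B)\ge1/\rho$.

Independently for each list, choose one block, with probability proportional to $1/d(B)$. Each block $B$ is then chosen with probability at most $\rho/d(B)$.

For a colour $x$ in a block $B$, chosen or not, let $Q_x$ count the neighbours of $x$ that lie in chosen blocks $B'$ with $d(B')\ge d(B)$. Then
$$\mathbb EQ_x\le\deg(x)\,\frac{\rho}{d(B)}\le\rho .$$
By (S2), $Q_x$ is a sum of independent terms in $[0,D]$, one for each list. Since $\rho/D=\Delta^{1/2-a+o(1)}$, the Chernoff bound gives, for large $\Delta$,
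$$\mathbb P\big(Q_x>(1+1/M)\rho\big)\le\exp\Big(-\frac{\rho}{3M^2D}\Big)\le\frac1{4\Delta^2}.$$
Each $Q_x$ depends on the choices in at most $\Delta$ lists, and each choice affects at most $\Delta$ of these variables. By the local lemma, we can choose the blocks so that $Q_x\le(1+1/M)\rho$ for all $x$.

Take the chosen blocks as the new lists, in nonincreasing order of $d(B)$. Every remaining colour $x$ satisfies $|N^-(x)|\le Q_x\le r\ell$, where
$$r=\frac{(1+1/M)(\Delta+k)}{(M\ell)^2}=\Big(\frac{(1+1/M)^3}{C^2}+o(1)\Big)\ln\Delta .$$
Since $\ell=\Delta^{1/2-o(1)}$, condition (6) gives $r\le\ln\Delta$ and $\ell\ge De^r\ln^6\Delta$ for large $\Delta$. Theorem 3 completes the proof. $\blacksquare$

**Remark.** For every $a$, the constant in Theorem 2 is within a factor $\sqrt2$ of the best possible. This follows from the blow-up construction of [1, Example 1.7].

By [8, Proposition 6], for large $d$, a simple $d$-regular graph of girth at least 5 has an uncolourable conflict instance with lists of size $\lfloor\sqrt{d/\ln d}\rfloor$. Let $D=\lfloor d^{a/(1-2a)}\rfloor$. Replace each colour by $D$ copies, and each edge by $D^2$ parallel edges forbidding all copies of its pair.

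The new instance is still uncolourable. It has maximum degree $\Delta=dD^2$, conflict degree $D\le\Delta^a$, and lists of size
$$\Big(\frac1{\sqrt{1-2a}}+o(1)\Big)\sqrt{\Delta/\ln\Delta}.$$
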